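\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{paralist,anysize}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\height}{\operatorname{height}}
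\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{On the diameter of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benedetti and Varbaro conjectured that $\diam(I)\leq \height(I)$ for every Cohen-Macaulay ideal $I$ generated by quadrics. For a radical complete intersection of $c$ quadrics, the known upper bound was exponential in $c$. We prove the conjectured bound $c$ when such an ideal defines a subspace arrangement, and, in characteristic zero, when it is nodal in codimension one. With arbitrary singularities, over any perfect field, we prove that $\diam(I)<\frac98c$. More generally, the diameter of a radical complete intersection generated in a single degree is at most logarithmic in the multiplicity.
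\end{abstract}

\section*{Introduction}

Let $I$ be a homogeneous ideal in a polynomial ring $S$ over a field $\kk$. The vertices of its \textit{dual graph} are the minimal primes of $I$, and two of them are adjacent when their sum has height $\height(I)+1$. Following Di Marca and Varbaro \cite{DV}, we write $\diam(I)$ for the diameter of this graph, and we call $I$ \textit{Hirsch} if $\diam(I)\leq\height(I)$. Hartshorne \cite{Ha} proved that the diameter is finite when $S/I$ is Cohen-Macaulay. Benedetti and Varbaro asked for a quantitative form of his theorem, and proposed the following one \cite[Conjecture 1.6]{BV}.

\begin{conjecture*}
Every ideal generated by quadrics with Cohen-Macaulay quotient is Hirsch.
\end{conjecture*}

The monomial case follows from the theorem of Adiprasito and Benedetti on flag complexes \cite{AB}; see \cite{BM} for recent extensions. The Hirsch bound is also known for canonically embedded nodal line arrangements \cite{BV}, for Cohen-Macaulay binomial edge ideals of bipartite graphs \cite{BMS}, and for Cohen-Macaulay Knutson ideals with a quadratic initial ideal \cite{CV}.

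The basic case without a combinatorial model is that of a radical ideal generated by a regular sequence of $c$ quadrics. The ideal $(x_1y_1,\ldots,x_cy_c)$, whose dual graph is the $c$-cube, has diameter $c$. To our knowledge, the best general upper bound is \cite[Theorem 2.1]{DV}, which builds on the connectivity theorems of \cite{BV,BBV} and gives
\[\diam(I)\leq \Big\lfloor\frac{2^c-2}{c}\Big\rfloor+1.\]
This settles $c\leq4$. Whether the diameter can be $6$ or $7$ for $c=5$ is asked in \cite[Remark 2.6]{DV}.

In this paper we replace the exponential bound with a linear one, and we reach the conjectured value for two large classes. Say that $I$ is \textit{nodal in codimension one} if, over $\overline\kk$ and outside a closed subset of codimension two, its zero set has only smooth points and points where two smooth branches cross transversally.

\begin{theorem*}
Let $I\subset S$ be a radical ideal generated by a regular sequence of forms of degrees $2\leq d_1\leq\ldots\leq d_c$.
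\begin{compactitem}
\item[{\rm i)}] If $I$ is quadratic and defines a subspace arrangement, then $I$ is Hirsch.
\item[{\rm ii)}] If $I$ is quadratic and nodal in codimension one, and $\operatorname{char}\kk=0$, then $I$ is Hirsch.
\item[{\rm iii)}] If $\kk$ is perfect, then
\[\diam(I)\leq\gamma\,\frac{\log_2d_1}{d_1-1}\,\reg S/I,\qquad \gamma=1.1154\ldots\]
In particular, if $I$ is quadratic then $\diam(I)<\frac98c$, and $I$ is Hirsch for $c\leq8$.
\end{compactitem}
\end{theorem*}

Point ii) covers all seminormal complete intersections of quadrics over $\mathbb{C}$. Indeed, the transversal singularities of a seminormal variety in codimension one are unions of coordinate axes \cite{LV}, and three or more axes are not Gorenstein. Point iii) gives a negative answer, over perfect fields, to the question of \cite{DV}. We have not been able to remove the factor $\gamma$ for arbitrary singularities, and we make no claim about ideals which are not radical complete intersections.

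The proofs do not use connectivity. We give each component a mass which decays exponentially with its distance from a fixed one, and we show that the resulting distribution has at least the entropy it would have on the cube (or nearly so, in point iii)). Entropy is estimated by counting polynomials with prescribed orders of vanishing along the components. A different comparison with the monomial case, at the level of Hilbert functions, is the Eisenbud-Green-Harris conjecture, whose proof in characteristic zero is announced in \cite{OAI}; we do not use it.

Several ideas are borrowed. The passage from entropy to distances is Herbst's argument \cite[Section 5.1]{Le}. The balancing of orders of vanishing adapts the method of handicaps, developed for the joints problem by Yu and Zhao \cite{YZ} and by Tidor, Yu and Zhao \cite{TYZ}. In point ii) we use semistability on a ramified cover as Faltings and W\"ustholz do \cite{FW}, and we differentiate along a path of exponents in the spirit of Gross \cite{Gr}. The limit functions in point iii) are elementary cases of the concave transforms of Boucksom and Chen \cite{BC}.

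Section 1 contains the facts about entropy and probability that we need. In Section 2 we prove Theorems \ref{lines} and \ref{nodal}, which give points i) and ii). Point iii) is Theorem \ref{general} in Section 3, which is independent of Section 2.

\subsection*{Preliminaries}

Let $I=(f_1,\ldots,f_c)$ be as in one of the three cases of the Main Theorem, with $\deg f_l=d_l$. Put $N=\diam(I)$ and $r=\reg S/I=\sum_l(d_l-1)$. If $\dim S/I\leq1$, then $N\leq1$ and there is nothing to prove. Otherwise, choose an endpoint of a diameter, and for $0\leq i\leq N$ consider the union of the components at distance $i$ from it. Two such unions with nonconsecutive indices meet in codimension at least two.

Extend scalars to $\overline\kk$, which keeps $I$ radical, and cut with a general $\PP^{c+1}$. By Bertini's theorem we obtain a reduced complete intersection curve
\begin{equation}\label{layers}
X=X_0\cup\ldots\cup X_N\subset\PP^{c+1},\qquad X_i\cap X_j=\emptyset\ \mbox{ if }|i-j|\geq2.
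\end{equation}
The \textit{layers} $X_i$ are nonempty curves without common components. The curve $X$ is a union of lines in case i), and it is nodal in case ii). We will use nothing else about the layers, so all our estimates also hold when their order is reversed.

From now on $\kk=\overline\kk$, and $I=(f_1,\ldots,f_c)$ is the ideal of $X$ in $S=\kk[s,t,x_1,\ldots,x_c]$, with general coordinates. The components of $X$ are $C_v$, for $v\in V$. We write $\delta_v$ for the degree of $C_v$, $\widetilde C_v$ for its normalization, and $\ord_v$ for the order of vanishing at its generic point. The projection $\pi=[s:t]:X\to\PP^1$ is finite, and it is \'etale over $s=0$. Put
\[M=(\partial f_l/\partial x_{l'}),\qquad \Delta=\det M.\]
The form $\Delta$ has degree $r$. It has finitely many zeros on $X$, all in the chart $s=1$, where we make local computations. We recall two standard facts about complete intersections.

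\begin{compactitem}
\item[(a)] The module $I^j/I^{j+1}$ is free over $S/I$ on the monomials of degree $j$ in the $f_l$. Hence a function regular at a point of $X$ lies locally in $I^j$ if and only if it has order at least $j$ along all the components through that point.
\item[(b)] On the chart $s=1$, the form $dt/\Delta$ generates the dualizing sheaf of $X$. This sheaf contains all the differentials which are regular on the normalization. At a node, a generator has a simple pole on each branch.
\end{compactitem}

If $f\in S_k$ and $\ord_vf\geq j$, the \textit{leading form} of $f$ (of order $j$) along $C_v$ is the part of degree $j$ in $y=(y_1,\ldots,y_c)$ of $f(s,t,x+y)$, pulled back to $\widetilde C_v$. It belongs to $H^0(\widetilde C_v,\OO(k-j))\otimes\kk[y]_j$, and it is zero exactly when $\ord_vf>j$. The same definition applies to local functions. The leading forms of the $f_l$ are the entries of $My$.

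Finally, $H_G(z)$ is the Hilbert series of a graded vector space $G$, and $\Ent(\mu)=-\sum\mu_v\ln\mu_v$ is the entropy of a probability vector. We write $u_+=\max\{u,0\}$, and $\mathbf e_l$ for the $l$th unit vector.

\section{Entropy of weighted layers}

Let $w_0,\ldots,w_N$ be positive numbers with sum $w$. In the applications $w_i=\deg X_i$, so that $w=d_1\cdots d_c$. For $\beta>0$ put
\[q=\ee^{-\beta},\qquad F(\beta)=\sum_iw_iq^i,\qquad p_i=\frac{q^i}{F(\beta)},\qquad H(\beta)=-\sum_iw_ip_i\ln p_i.\]
Thus $H(\beta)$ is the entropy of a general hyperplane section of $X$, when each point of the $i$th layer has mass $p_i$. We write $p_v=p_i$ if $C_v\subset X_i$, and we set
\[\theta=\frac1{1+q},\qquad h(\beta)=\Ent(\theta,1-\theta).\]
For the layers of the cube, $w_i=\binom ci$ and $H(\beta)=c\,h(\beta)$.

\begin{lemma}\label{herbst}
If $\ln w-H(\beta)\leq B(\beta)$ for all $\beta>0$, both for $(w_0,\ldots,w_N)$ and for the reversed sequence, then
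\[N\leq2\int_0^\infty\frac{B(\beta)}{\beta^2}\,d\beta.\]
In particular, if $w=2^c$ and $H(\beta)\geq c\,h(\beta)$ for both sequences, then $N\leq c$.
\end{lemma}
\begin{proof}
Since $H=\ln F-\beta F'/F$, the derivative of $\beta^{-1}\ln(F/w)$ is $(\ln w-H)/\beta^2$. Taking limits at $0$ and at $\infty$, we get
\[\int_0^\infty\frac{\ln w-H(\beta)}{\beta^2}\,d\beta=\frac1w\sum_iiw_i.\]
The right-hand sides for the two sequences add up to $N$. The same identity for the sequence $(1,1)$ gives $\int_0^\infty(\ln2-h(\beta))\beta^{-2}d\beta=1/2$, whence the last assertion.
\end{proof}

Each of the next three lemmas serves one point of the Main Theorem.

\begin{lemma}\label{flat}
Let $\mu$ be a probability vector with $2^m$ positive entries, any two of which have ratio at most $\ee^\beta$. Then $\Ent(\mu)\geq m\,h(\beta)$.
\end{lemma}
\begin{proof}
Index the entries by $\{0,1\}^m$. Given the previous coordinates, the two values of each coordinate have probabilities with ratio between $q$ and $1/q$. So each conditional entropy is at least $h(\beta)$, and the chain rule applies.
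\end{proof}

For the second lemma, fix $\beta$ and define $\tau_0\in(0,\beta)$ by $\ee^{-\tau_0}/2=1-\theta$. The function
\[b=\frac{(\ee^\beta-1)\,a}{\ee^{a\tau_0}-1},\qquad 1\leq a\leq a^*:=\beta/\tau_0,\]
has negative derivative, and its graph runs from $(1,2)$ to $(a^*,a^*)$. We parametrize this path by $\xi=1-(b-a)\in[0,1]$, and we put $\kappa=da/d\xi\in(0,1)$. Let $Y_0$ be a positive random variable with density
\[\zeta^{-1}\exp\big(-a\min\{y,\tau_0\}-b(y-\tau_0)_+\big),\qquad \zeta=\zeta(\xi)=\frac{1-\ee^{-a\tau_0}}a+\frac{\ee^{-a\tau_0}}b.\]
The path has been chosen so that $\Pr(Y_0>\tau_0)=q$ for all $\xi$. Note that $\zeta(0)=\theta$ and $\zeta(1)=1/a^*$.

\begin{lemma}\label{onevar}
Let $0\leq\xi<1$. Let $Y$ have a density $\rho$ on $[0,\infty)$ such that $-\ln\rho$ is Lipschitz with slopes in $[a,b]$. Then, for every $\tau\in\RR$,
\[\EE\big[(Y-\tau)_+-\kappa Y\big]\geq\max\Big\{-\tau-\frac{d\ln b}{d\xi},\ \ -q(\tau-\tau_0)+\frac{d\ln\zeta}{d\xi}\Big\}.\]
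\end{lemma}
\begin{proof}
The first bound follows from $(Y-\tau)_+\geq Y-\tau$, $\EE Y\geq1/b$ and $db/d\xi=\kappa-1$.

For the second, let $R(y)=\Pr(Y>y)$ and define $g$ by $g(R(y))=\rho(y)$. Then $g(0^+)=0$, and the slopes of $g$ lie in $[a,b]$. We have
\[\EE(Y-\tau)_++q\tau\geq\int_0^\infty\min\{R(y),q\}\,dy.\]
Setting $\omega(u)=\min\{u,q\}-\kappa u$ and substituting $u=R(y)$, we get
\[\EE\big[(Y-\tau)_+-\kappa Y\big]+q\tau\ \geq\ \Phi(g):=\int_0^1\frac{\omega(u)}{g(u)}\,du.\]
Put $g_x(u)=\min\{bu,\,au+(b-a)x\}$. For $(Y,\tau)=(Y_0,\tau_0)$ we have $g=g_q$, equality holds above, and the expectation equals $d\ln\zeta/d\xi$. So it is enough to show that $\Phi(g)\geq\Phi(g_q)$.

Differentiating the identity $\tau_0=\int_q^1du/g_q(u)$ with respect to $\xi$ gives
\begin{equation}\label{critical}
\int_q^1\frac{\omega(u)}{(au+(b-a)q)^2}\,du=0.
\end{equation}
In particular $u^*=q/\kappa$ lies in $(q,1)$. The function $\omega$ is positive before $u^*$ and negative after it. Choose $x\in[0,u^*]$ with $g_x(u^*)=g(u^*)$. The bounds on the slopes give $g\leq g_x$ before $u^*$ and $g\geq g_x$ after it, so $\Phi(g)\geq\Phi(g_x)$. Next,
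\[\frac d{dx}\Phi(g_x)=-(b-a)\int_x^1\frac{\omega(u)}{(au+(b-a)x)^2}\,du.\]
Write the integral as $\int_x^q+\int_q^1$. The ratio $(au+(b-a)q)/(au+(b-a)x)$ decreases in $u$ if $x<q$, and increases if $x>q$. By \eqref{critical} and the sign pattern of $\omega$, both summands are therefore nonnegative for $0<x<q$, and nonpositive for $q<x\leq u^*$. Hence $\Phi(g_x)\geq\Phi(g_q)$.
\end{proof}

\begin{lemma}\label{orthant}
Let $U=(U_1,\ldots,U_c)$ have a density $\rho$ on $\RR_{>0}^c$ such that $-\ln\rho$ is Lipschitz, with slopes in $[1/d_l,1]$ in the $l$th variable. Then
\[c+\ln(d_1\cdots d_c)+\EE\ln\rho(U)\leq\frac{\ln d_1}{d_1-1}\sum_l(d_l-\EE U_l).\]
\end{lemma}
\begin{proof}
Let $\rho_l$ be the conditional density of $U_l$ given $U_1,\ldots,U_{l-1}$, and let $R_l(u)=\int_u^\infty\rho_l$. The bounds on the slopes pass to $-\ln\rho_l$, so $A_l=R_l(U_l)/\rho_l(U_l)$ lies in $[1,d_l]$. We have $\EE A_l=\EE U_l$. Since $R_l(U_l)$ is uniform on $[0,1]$, we also have $-\EE\ln\rho_l(U_l)=1+\EE\ln A_l$. Thus the left-hand side equals $\sum_l\EE\ln(d_l/A_l)$. By concavity of the logarithm,
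\[\ln\frac{d_l}{A_l}\leq\frac{\ln d_l}{d_l-1}(d_l-A_l)\leq\frac{\ln d_1}{d_1-1}(d_l-A_l).\qedhere\]
\end{proof}

\section{Two classes of Hirsch complete intersections}

In this section all the $f_l$ are quadrics. We first distribute the polynomial ring among the components of $X$.

A \textit{handicap} is a vector $\phi\in\RR^V$ no two entries of which differ by an integer. Filter $S$ by the value of $\min_u(\ord_uf-\phi_u)$. Each jump of this filtration is of the form $j-\phi_v$ for a unique pair $(j,v)\in\NN\times V$. The corresponding quotient is the space of leading forms of order $j$ along $C_v$ of the polynomials $f$ such that
\begin{equation}\label{conditions}
\ord_uf\geq j+\phi_u-\phi_v\qquad\forall\ u\in V.
\end{equation}
Let $G_v$ be the direct sum of these quotients over $j$, graded by the degree of $f$. For $0<z<1$ put $T_v=(1-z)^{c+2}H_{G_v}(z)$. Since $\bigoplus_vG_v$ has the Hilbert series of $S$,
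\begin{equation}\label{sumone}
\sum_{v\in V}T_v=1.
\end{equation}

\begin{lemma}\label{balance}
There is an integer $k_0$, depending only on $X$, with the following property. For every $0<z<1$ and every positive probability vector $\mu$ on $V$, some handicap satisfies $T_v\geq z^{k_0}\mu_v$ for all $v$.
\end{lemma}
\begin{proof}
Choose forms $g_v$ of a common degree $k_0$ such that $g_v$ vanishes on all the components but $C_v$. Suppose that we raise $\phi_v$ by $1$. For $u\neq v$ the space $G_u$ can only shrink. Multiplication by $g_v$ embeds the new $G_v$ in the old one, so $T_v$ grows by a factor of at most $z^{-k_0}$.

Start from any handicap. As long as some $v$ has $T_v<z^{k_0}\mu_v$, raise $\phi_v$ by $1$. Once $v$ has been raised, $T_v<\mu_v$ at all later times. By \eqref{sumone}, the set $V'$ of vertices which are never raised is nonempty, and eventually $\sum_{u\in V'}T_u\geq\sum_{u\in V'}\mu_u>0$.

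If the process does not stop, some $\phi_v$ tends to infinity. A nonzero form has order at most its degree, so $G_u$ vanishes in degrees below $\phi_v-\phi_u$. As $\dim(G_u)_k\leq\dim S_k$, it follows that $T_u\to0$ for all $u\in V'$, a contradiction.
\end{proof}

It remains to bound $T_v$ from above in terms of the singular points on $C_v$. For lines, the bound comes from the following description.

\begin{lemma}\label{split}
Suppose that $X$ is a union of lines. For a singular point $P$, let $\Lambda_P$ be the affine span of the lines through $P$, and put $m_P=\dim\Lambda_P-1$. Then exactly $2^{m_P}$ lines pass through $P$. On each line $C_v$ we have $\sum_{P\in C_v}m_P=c$. Moreover, there are affine coordinates $t,(y_P)_{P\in C_v}$, where $y_P$ is a block of $m_P$ variables, such that
\[C_v=\{y_P=0\ \ \forall\ P\},\qquad\Lambda_P=\{y_{P'}=0\ \ \forall\ P'\neq P\}.\]
\end{lemma}
\begin{proof}
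Take $P$ as the origin, with maximal ideal $\mathfrak m$, and let $\mathfrak c$ be the homogeneous ideal of the lines through $P$. The space $\mathfrak c/\mathfrak m\mathfrak c$ is spanned by the $f_l$, so it has dimension $c$ and lives in degrees $1$ and $2$. Hence $\mathfrak c$ is a complete intersection of $c-m_P$ linear forms and $m_P$ quadrics, and it defines $2^{m_P}$ lines. The Jacobian determinant of these generators with respect to $x$ is homogeneous of degree $m_P$, and on $X$ it equals $\Delta$ up to a unit at $P$. So $\Delta|_{C_v}$ vanishes at $P$ to order exactly $m_P$. It does not vanish at smooth points of $X$, whence $\sum_{P\in C_v}m_P=c$.

Write $C_v$ as $x=x_v(t)$. On it $M=M_0+tM_1$, with $M_1$ invertible. The kernel of $M(P)$ consists of the vectors tangent to $\Lambda_P$ with $dt=0$, so it has dimension $m_P$. These kernels are distinct eigenspaces of $M_1^{-1}M_0$, so $\kk^c$ is their direct sum. Decomposing $x-x_v(t)$ accordingly gives the $y_P$.
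\end{proof}

\begin{theorem}\label{lines}
Suppose that $X$ is a union of lines, and let $\mu$ be a positive probability vector on $V$. For a singular point $P$, let $\mu(P)$ be the total mass of the lines through $P$, and let $\mu|_P$ be the normalized restriction of $\mu$ to them. Then
\begin{equation}\label{han}
\Ent(\mu)\geq\sum_P\mu(P)\Ent(\mu|_P).
\end{equation}
Consequently $N\leq c$.
\end{theorem}
\proof
Fix $z$, and choose $\phi$ as in Lemma \ref{balance}. For each $P$, repeat the construction of the $G_v$ in the coordinate ring of $\Lambda_P$, graded with origin $P$, using the lines through $P$ and the same numbers $\phi_v$. This gives graded spaces $G_{v,P}$, and numbers
\[T_{v,P}=(1-z)^{m_P+1}H_{G_{v,P}}(z),\qquad\sum_{v:\,P\in C_v}T_{v,P}=1.\]
We claim that
\begin{equation}\label{product}
T_v\leq\prod_{P\in C_v}T_{v,P}.
\end{equation}

Use the coordinates of Lemma \ref{split}, and let $t_P=t-t(P)$. Then $G_{v,P}$ is a bigraded $\kk[t_P]$-submodule of $\kk[t_P,y_P]$. So there are a homogeneous basis $B_P$ of $\kk[y_P]$ and exponents $\eta(b)\in\NN\cup\{\infty\}$ such that
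\[G_{v,P}=\bigoplus_{b\in B_P}t_P^{\eta(b)}b\,\kk[t_P],\qquad T_{v,P}=(1-z)^{m_P}\sum_{b\in B_P}z^{\deg b+\eta(b)},\]
where terms with $\eta(b)=\infty$ are zero.

Let $f$ satisfy \eqref{conditions}, and set $s=1$. Fix $P$, and expand $f=\sum f_{b'}(t_P,y_P)\,b'$, where $b'$ runs over the products of one element from each $B_{P'}$ with $P'\neq P$. The ideal of any line $C_u$ through $P$ is generated by these $y_{P'}$ and by linear forms in $t_P,y_P$. Therefore $\ord_uf_{b'}\geq\ord_uf-\deg b'$. It follows that the part of $f_{b'}$ of degree $j-\deg b'$ in $y_P$ belongs to $G_{v,P}$.

This holds for every $P\in C_v$. So, in the leading form of $f$, the coefficient of a basis element $\prod_Pb_P$ is divisible by $\prod_Pt_P^{\eta(b_P)}$. After homogenization, the quotient is a form in $s,t$. Hence
\[H_{G_v}(z)\leq(1-z)^{-2}\prod_{P\in C_v}\sum_{b\in B_P}z^{\deg b+\eta(b)},\]
which is \eqref{product} because $\sum m_P=c$.

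By Lemma \ref{balance}, \eqref{product} and Gibbs' inequality at each $P$,
\[\Ent(\mu)-k_0\ln z\ \geq\ -\sum_P\ \sum_{v:\,P\in C_v}\mu_v\ln T_{v,P}\ \geq\ \sum_P\mu(P)\Ent(\mu|_P).\]
Letting $z\to1$ proves \eqref{han}. Now take $\mu_v=p_v$. The $2^{m_P}$ lines through $P$ lie in at most two consecutive layers, so Lemma \ref{flat} gives
\[H(\beta)\geq h(\beta)\sum_Pm_P\,\mu(P)=c\,h(\beta).\]
We conclude by Lemma \ref{herbst}.
\endproof

\begin{remark}
For a general curve section of $(x_1y_1,\ldots,x_cy_c)$, the singular points are the edges of the cube, and \eqref{han} is Han's inequality \cite{Han}.
\end{remark}

For the rest of the section, $\operatorname{char}\kk=0$ and $X$ is nodal. Since the pencil $[s:t]$ is general, $dt$ has only simple zeros on $\widetilde C_v$, and none of them lies over a node. By (b), $\Delta$ has exactly $c\delta_v$ zeros on $\widetilde C_v$, all simple. Call this set $\Sigma_v$; it contains all the points over the nodes.

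Given a handicap, put $n_P=\phi_v-\phi_u$ if $P\in\Sigma_v$ lies over a point of another component $C_u$, and $n_P=0$ otherwise. The following replaces \eqref{product}. Here $\beta$ is fixed, and $q,\theta,\tau_0$ are as in Section 1.

\begin{lemma}\label{component}
Let $z=\ee^{-\eps}$ with $0<\eps<1$. For each $P\in\Sigma_v$, let $\ell_P$ be either one of the numbers
\[\eps n_P-\ln2,\qquad q(\eps n_P-\tau_0)+\ln\theta.\]
Then $\delta_v\ln(T_v/\delta_v)\leq\sum_{P\in\Sigma_v}\ell_P+O(\eps)$, uniformly in $\phi$.
\end{lemma}
\proof
Write $C=\widetilde C_v$ and $\delta=\delta_v$, and let $K$ be the function field of $C$.

\smallskip\noindent\textit{Step 1: local conditions.}
Let $E_0=\OO_C\otimes\kk[y]_1$. The leading forms of the $f_l$ generate a subsheaf $E_1\cong\OO_C(-1)^c$, which has colength one at each $P\in\Sigma_v$. We claim that at $P$ there are a formal uniformizer $\varpi$ and a formal basis $y'_1,\ldots,y'_c$ of $E_0$ such that $E_1$ has basis $\varpi y'_1,y'_2,\ldots,y'_c$, and such that every element of $G_v$ satisfies:
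\begin{equation}\label{local}
\mbox{the coefficient of $y'^{\alpha}$ vanishes at $P$ to order at least }(\alpha_1-n_P)_+.
\end{equation}
If $P$ does not lie over another component, this follows from (a) and the Smith normal form. Otherwise, take formal coordinates $\varpi,\chi_1,\ldots,\chi_c$ at the node in which $C_v$ is defined by $(\chi_1,\chi_2,\ldots,\chi_c)$ and $C_u$ by $(\varpi,\chi_2,\ldots,\chi_c)$. Let $y'_l$ be the leading form of $\chi_l$. If $f$ satisfies \eqref{conditions}, then each of its monomials $\varpi^k\chi^\alpha$ with $|\alpha|=j$ has $k+j-\alpha_1\geq j-n_P$. This proves the claim.

\smallskip\noindent\textit{Step 2: a filtration of $K[y]$.}
Let $\HH_{j,k}\subset H^0(C,\OO(k-j))\otimes\kk[y]_j$ be the subspace defined by \eqref{local} at all $P$. Trivialize $\OO(1)$ generically by $s$, and let $W_{j,k}\subset K[y]_j$ be the $K$-span of $\HH_{j,k}$. The conditions \eqref{local} are preserved by multiplication by $s$, by multiplication by the leading form of any $f_l$, and by each $\partial/\partial y_l$. Hence
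\begin{equation}\label{stable}
W_{j,k}\subset W_{j,k+1},\qquad K[y]_1\cdot W_{j,k}\subset W_{j+1,k+2},\qquad\frac{\partial}{\partial y_l}W_{j,k}\subset W_{j-1,k-1}.
\end{equation}
We have $W_{j,k}=0$ for $k<j$. Since $W_{0,k}=K$ for large $k$, we have $W_{j,k}=K[y]_j$ whenever $k-2j$ is large enough. Put $m_{j,k}=\dim W_{j,k}-\dim W_{j,k-1}$.

The sections in $\HH_{j,k}$ lie in a subbundle of rank $\dim W_{j,k}$, and those which vanish on the divisor $s=0$ form $s\HH_{j,k-1}$. So $\dim\HH_{j,k}-\dim\HH_{j,k-1}\leq\delta\dim W_{j,k}$, and
\[H_{G_v}(z)\leq\delta(1-z)^{-2}\sum_{j,k}m_{j,k}z^k.\]
For $(a,b)$ on the path of Section 1, define
\[\sigma(j,k)=\exp\big(-\eps aj-\eps(b-a)(k-j)\big),\qquad Z(\xi)=\eps^c\sum_{j,k}m_{j,k}\,\sigma(j,k).\]
At $\xi=0$ we have $\sigma=z^k$, and at $\xi=1$ the weight $\sigma$ does not depend on $k$. Therefore
\begin{equation}\label{ends}
T_v/\delta\leq Z(0),\qquad Z(1)=\eps^c(1-\ee^{-\eps a^*})^{-c}.
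\end{equation}

\smallskip\noindent\textit{Step 3: semistability.}
In this step $\kappa$ is any rational number in $(0,1)$. Take a cyclic cover of $C$, totally ramified over $\Sigma_v$, whose degree is a denominator of $\kappa$. We divide degrees and orders on the cover by the degree of the cover. Let $E_\kappa$ be the modification of the pullback of $E_0$ which has basis
\[\bar y_1=\varpi^\kappa y'_1,\qquad\bar y_l=y'_l\quad(l\geq2)\]
over each $P$. Its slope is $-\kappa\delta$.

A subspace $W\subset K[y]_1$ defines a subbundle of each of $E_0$, $E_\kappa$, $E_1$. In passing from the first to the second or the third, the degree lost at $P$ is zero if the fiber at $P$ of the first lies in $\langle y'_2,\ldots,y'_c\rangle$. Otherwise it is $\kappa$ or $1$, respectively. Thus
\[\deg(W\cap E_\kappa)=(1-\kappa)\deg(W\cap E_0)+\kappa\deg(W\cap E_1)\leq-\kappa\delta\dim W.\]
The maximal destabilizing subbundle of $E_\kappa$ is Galois invariant, so it comes from such a $W$. Hence $E_\kappa$ is semistable. In characteristic zero, all the bundles $\bigwedge^n\Sym^jE_\kappa$ are then semistable \cite[Section 6.4]{La}.

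Each $W_{j,k}$ defines a subbundle of $\Sym^jE_\kappa$, whose fiber over $P$ is a subspace of $\kk[\bar y]_j$. For $\alpha\in\NN^c$, let $k_P(\alpha)$ be the least $k$ such that $\bar y^\alpha$ is the lexicographic leading monomial of an element of this fiber, with $j=|\alpha|$. Exactly $m_{j,k}$ exponents have $|\alpha|=j$ and $k_P(\alpha)=k$. Applying \eqref{stable} to multiplication by $\bar y_1$ and to $\partial/\partial\bar y_1$, we obtain
\begin{equation}\label{steps}
1\leq k_P(\alpha+\mathbf e_1)-k_P(\alpha)\leq2.
\end{equation}

Choose a basis of $W_{j,k}$ with $m_{j,k'}$ elements from $\HH_{j,k'}$ for each $k'\leq k$. Its exterior product is a nonzero rational section of a twist of $\bigwedge^{\dim W_{j,k}}\Sym^jE_\kappa$, regular away from $\Sigma_v$. Its order over $P$ is the order of its Pl\"ucker coordinate indexed by the leading monomials of the fiber, and this is bounded from below by \eqref{local}. By semistability, the sum of all the orders is at most the slope of the twisted bundle. So
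\begin{equation}\label{wedge}
\sum_{P\in\Sigma_v}\ \sum_{\substack{|\alpha|=j\\k_P(\alpha)\leq k}}\big((\alpha_1-n_P)_+-\kappa\alpha_1\big)\ \leq\ \delta\sum_{k'\leq k}m_{j,k'}(k'-j-\kappa j).
\end{equation}

\smallskip\noindent\textit{Step 4: integration along the path.}
Fix $\xi<1$, and suppose first that $\kappa=da/d\xi$ is rational. For each $P$, draw $\alpha$ with probability proportional to $\sigma(|\alpha|,k_P(\alpha))$, and put $Y_P=\eps\alpha_1$. Note that $d\ln\sigma/d\xi=\eps(k-j-\kappa j)$. Multiplying \eqref{wedge} by $\sigma(j,k)-\sigma(j,k+1)>0$ and summing over $j,k$, we get
\[\delta\,\frac{d\ln Z}{d\xi}\geq\sum_{P\in\Sigma_v}\EE\big[(Y_P-\eps n_P)_+-\kappa Y_P\big].\]
By \eqref{steps}, the ratios $\Pr(\alpha_1=n+1)/\Pr(\alpha_1=n)$ lie between $\ee^{-\eps b}$ and $\ee^{-\eps a}$. Interpolating the logarithms of these probabilities linearly, and normalizing, we get a density as in Lemma \ref{onevar}. It gives the interval $[\eps n,\eps(n+1)]$ the mass $(1+O(\eps))\Pr(\alpha_1=n)$. Since $\EE Y_P\leq1$, passing to this density changes the expectation of any $1$-Lipschitz function by $O(\eps)$, with an absolute constant. Lemma \ref{onevar} now yields
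\[\delta\,\frac{d\ln Z}{d\xi}\geq\sum_{P\in\Sigma_v}\max\Big\{-\eps n_P-\frac{d\ln b}{d\xi},\ -q(\eps n_P-\tau_0)+\frac{d\ln\zeta}{d\xi}\Big\}-O(\eps).\]
If $\kappa$ is irrational, use \eqref{wedge} for rational $\kappa'\to\kappa$. The additional error is $O(|\kappa'-\kappa|)$, so the same inequality holds.

The integral over $[0,1]$ of either entry of the maximum is $-\ell_P-\ln a^*$, for the corresponding choice of $\ell_P$. Since $|\Sigma_v|=c\delta$ and $\ln Z(1)=-c\ln a^*+O(\eps)$, the lemma follows from \eqref{ends}.
\endproof

\begin{theorem}\label{nodal}
If $\operatorname{char}\kk=0$ and $X$ is nodal, then $H(\beta)\geq c\,h(\beta)$ for all $\beta>0$. Consequently $N\leq c$.
\end{theorem}
\proof
Apply Lemma \ref{balance} with $\mu_v=\delta_vp_v$ and $z=\ee^{-\eps}$. By Lemma \ref{component},
\[-H(\beta)=\sum_vp_v\delta_v\ln p_v\leq\sum_vp_v\sum_{P\in\Sigma_v}\ell_P+O(\eps).\]
For $C_v\subset X_i$, choose the second value of $\ell_P$ when $P$ lies over $X_{i+1}$, and the first one otherwise. The numbers $n_P$ on the two branches of a node are opposite. So a node between $X_i$ and $X_{i+1}$ contributes
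\[p_i\big(q(\eps n_P-\tau_0)+\ln\theta\big)+qp_i(-\eps n_P-\ln2)=p_i\big(\ln\theta+q\ln(1-\theta)\big),\]
which equals $-(p_i+p_{i+1})h(\beta)$. For all the other $P$, the terms $\eps n_P$ vanish or cancel in pairs, and what is left of each contribution is $-p_v\ln2\leq-p_vh(\beta)$. Therefore
\[-H(\beta)\leq-h(\beta)\sum_vp_v|\Sigma_v|+O(\eps)=-c\,h(\beta)+O(\eps).\]
Let $\eps\to0$ and apply Lemma \ref{herbst}.
\endproof

\section{Diameters of arbitrary radical complete intersections}

We now allow any degrees, any singularities and any characteristic. We thicken $X_i$ to order $m-ni$ and compute the genus of the resulting curve in two ways: from a hyperplane section, as in Castelnuovo's bound, and from the points where consecutive layers meet. Throughout, $\beta$ is fixed, $n$ tends to infinity, and
\[\eps=\beta/n,\qquad z=\ee^{-\eps},\qquad z^n=q.\]

\begin{lemma}\label{limit}
Let $g:\NN^k\to\RR$ be superadditive and monotone in each variable, with $|g(u)|\leq C|u|$. Then $\hat g(u)=\lim_{\eps\to0}\eps\,g(\lfloor u/\eps\rfloor)$ exists on $\RR_{>0}^k$, and it is concave.
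\end{lemma}
\begin{proof}
By Fekete's lemma, $g(mu)/m$ converges for $u\in\QQ_{>0}^k$, where $m$ runs over the positive integers with $mu\in\NN^k$. The limit is homogeneous, superadditive and locally bounded, so it extends to a continuous concave function on $\RR_{>0}^k$. Given a real $u$, choose nearby rational points $u^+$ and $u^-$, displaced in every coordinate in the direction in which $g$ increases and decreases, respectively. For small $\eps$ and suitable $m\sim1/\eps$, the value $g(\lfloor u/\eps\rfloor)$ lies between $g(mu^-)$ and $g(mu^+)$. The claim follows by continuity.
\end{proof}

Fix two consecutive layers $Y=X_i$ and $Y'=X_{i+1}$. By \eqref{layers}, $X$ coincides with $Y\cup Y'$ near $Y\cap Y'$. In the semilocal ring of $\PP^{c+1}$ at $Y\cap Y'$, let $J_{a,b}$ be the ideal of functions with order at least $a$ along $Y$ and at least $b$ along $Y'$. Put
\[\lambda_i(a,b)=\operatorname{length}\frac{J_{a,b}}{J_{a+1,b}+J_{a,b+1}},\qquad\Gamma_i(l)=\sum_{b\geq0}z^b\lambda_i(b+l,b).\]
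Note that $\lambda_i(a,b)=0$ if $a<0$ or $b<0$. The modules $L_{a,b}=J_{a,b}/J_{a+1,b}$ and $L'_{a,b}=J_{a,b}/J_{a,b+1}$ are torsion-free over the semilocal rings $\OO_Y$ and $\OO_{Y'}$, respectively. The number $\lambda_i(a,b)$ can be read on either layer:
\begin{equation}\label{twosides}
\lambda_i(a,b)=\operatorname{length}(L_{a,b}/L_{a,b+1})=\operatorname{length}(L'_{a,b}/L'_{a+1,b}).
\end{equation}
By (a), $L_{a,a}$ and $L'_{a,a}$ are free on the monomials $f^\alpha=f_1^{\alpha_1}\cdots f_c^{\alpha_c}$ with $|\alpha|=a$. Let $D_i$ and $D'_i$ be the numbers of zeros of $\Delta$ over $Y\cap Y'$ on the normalizations of $Y$ and of $Y'$, counted with multiplicity.

\begin{lemma}\label{singular}
We have
\[\limsup_{n\to\infty}\ \eps^{c+1}\sum_{l=0}^{n-1}(z^l-z^n)\Gamma_i(l)\leq\big(1-(1+\beta)q\big)\min\{D_i,D'_i\}.\]
\end{lemma}
\proof
Let $Q$ be a point of the normalization of $Y'$ over $Y\cap Y'$, with valuation ring $\OO_Q$. Fix a monomial order on the $f^\alpha$. For $|\alpha|=b$ and $k\in\NN$, consider the elements of the $\OO_Q$-span of $L'_{b+k,b}$ with leading monomial $f^\alpha$. Let $g_Q(\alpha,k)$ be the least order of their leading coefficients, and put $g=\sum_Qg_Q$.

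The colength of this span in $\OO_Q\otimes L'_{b,b}$ is $\sum_{|\alpha|=b}g_Q(\alpha,k)$. Extending a torsion-free module to the normalization adds a length bounded by its rank times the colength of the conductor. By \eqref{twosides}, uniformly in $k$,
\begin{equation}\label{colength}
\sum_{l=0}^{k-1}\lambda_i(b+l,b)=\sum_{|\alpha|=b}g(\alpha,k)+O\big((b+1)^{c-1}\big).
\end{equation}

Since $J_{a,b}J_{a',b'}\subset J_{a+a',b+b'}$, the function $g$ is subadditive on $\NN^{c+1}$. It is nondecreasing in $k$. Since $g(\alpha,0)=0$, it is nonincreasing in $\alpha$. By (b), the differential equal to $dt$ on $Y'$ and to $0$ on $Y$ is a regular multiple of $dt/\Delta$. In other words, some element of $J_{1,0}$ restricts to $\Delta$ on $Y'$. So $g(0,1)\leq D'_i$, and $0\leq g(\alpha,k)\leq D'_ik$.

Lemma \ref{limit}, applied to $-g$, shows that
\[G(\tau)=\int_{\RR_{>0}^c}\ee^{-|u|}\,\hat g(u,\tau)\,du\]
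is convex, with $0\leq G(\tau)\leq D'_i\tau$. Put $A=\int_0^\infty\ee^{-\tau}G(\tau)\,d\tau$, so that $A\leq D'_i$. Summation by parts, \eqref{colength} and dominated convergence give
\[\eps^{c+1}\sum_{l=0}^{n-1}(z^l-z^n)\Gamma_i(l)\to\int_0^\beta\ee^{-\tau}G(\tau)\,d\tau,\qquad\eps^{c+1}\sum_{l\geq0}z^l\Gamma_i(l)\to A.\]
Since $G(\tau)/\tau$ is nondecreasing and $\tau\ee^{-\tau}d\tau$ is a probability measure,
\[\int_0^\beta\ee^{-\tau}G(\tau)\,d\tau\leq A\int_0^\beta\tau\ee^{-\tau}d\tau=A\big(1-(1+\beta)q\big).\]

It remains to show that $A\leq D_i$, and for this we compute on $Y$. By \eqref{colength}, $\Gamma_i(0)=O(\eps^{-c})$. By \eqref{twosides},
\[\sum_{l\geq1}z^l\Gamma_i(l)=\sum_{a\geq0}z^a\operatorname{length}(L_{a,0}/L_{a,a}).\]
Taking leading forms embeds $L_{a,0}$ in $\widetilde\OO_Y[y]_a$, where $\widetilde\OO_Y$ is the normalization of $\OO_Y$. The $\widetilde\OO_Y$-span of $L_{a,a}$ is generated by the monomials of degree $a$ in the entries of $My$, so its colength is the number of zeros of $\det\Sym^aM$. Hence
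\[\operatorname{length}(L_{a,0}/L_{a,a})\leq D_i\,\frac ac\binom{a+c-1}{c-1}+O\big((a+1)^{c-1}\big).\]
As $\sum_az^a\frac ac\binom{a+c-1}{c-1}=z(1-z)^{-c-1}$, we get $A\leq D_i$.
\endproof

We turn to the hyperplane section. For $m,n\in\NN$, let $I_{m,n}\subset S$ be the ideal of polynomials with order at least $m-ni$ along $X_i$, for every $i$. Set $s=1$ and extend it to $\kk(t)[x]$. There it defines the generic fiber of $\pi$, with multiplicity $(m-ni)_+$ at each of the $w_i$ geometric points of the $i$th layer. Using the degree reverse lexicographic order with $x_1>\ldots>x_c$, put
\[\psi(\alpha,n)=\max\big\{m:\ x^\alpha\in\operatorname{in}\big(I_{m,n}\,\kk(t)[x]\big)\big\}.\]
Comparing colengths, we obtain
\begin{equation}\label{count}
\#\{\alpha:\psi(\alpha,n)=m\}=\sum_{i:\,ni\leq m}w_i\binom{m-ni+c-1}{c-1}.
\end{equation}

\begin{lemma}\label{fiber}
The limit $\Theta=\lim_{n\to\infty}F(\beta)^{-1}\eps^{c+1}\sum_\alpha|\alpha|\,z^{\psi(\alpha,n)}$ exists, and
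\[\ln w-H(\beta)\leq\frac{\ln d_1}{d_1-1}\Big(\sum_ld_l-\Theta\Big).\]
\end{lemma}
\proof
The function $\psi$ is superadditive and nonnegative, hence nondecreasing. We have $\psi(\alpha,n)\leq|\alpha|$, because a multiplicity is at most the degree. We claim that, for all $l$ and $j$,
\begin{equation}\label{slopes}
\psi(\alpha,n)\leq\psi(\alpha-\alpha_l\mathbf e_l,n)+\alpha_l,\qquad\psi\big((jd_l+r)\mathbf e_l,0\big)\geq j.
\end{equation}
For the first inequality, apply the Hasse derivative of order $\alpha_l$ in $x_l$. It lowers multiplicities by at most $\alpha_l$, and it turns the leading monomial $x^\alpha$ into $x^{\alpha-\alpha_l\mathbf e_l}$. For the second, recall that the coordinates are general, so $f_1,\ldots,f_l$ is a regular sequence modulo $(x_{l+1},\ldots,x_c,s,t)$. Therefore
\[x_l^{jd_l+r}\in(f_1,\ldots,f_l)^j+(x_{l+1},\ldots,x_c,s,t),\]
and so $x_l^{jd_l+r}$ is the leading monomial of an element of $I^j\kk(t)[x]$.

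Let $\Psi(u)=\hat\psi(u,\beta)$ be the concave function given by Lemma \ref{limit}. By concavity and the first inequality of \eqref{slopes}, its slopes are at most $1$. By superadditivity and the second, its slopes in the $l$th variable are at least $1/d_l$. For the same reason $\psi(\alpha,n)\geq|\alpha|/d_c-O(1)$, so dominated convergence applies. From \eqref{count} we get
\[\int\ee^{-\Psi}=F(\beta),\qquad\int\Psi\,\ee^{-\Psi}=\sum_iw_iq^i(\beta i+c),\]
the integrals being over $\RR_{>0}^c$. If $U$ has density $\rho=\ee^{-\Psi}/F(\beta)$, it follows that $-\EE\ln\rho(U)=H(\beta)+c$ and $\Theta=\sum_l\EE U_l$. Now apply Lemma \ref{orthant}.
\endproof

\begin{theorem}\label{general}
For all $\beta>0$,
\[\ln w-H(\beta)\leq\frac{r\ln d_1}{d_1-1}\cdot\frac{\ee^\beta-1-\beta}{\ee^\beta+1}.\]
Consequently $N\leq\gamma\,r\log_2(d_1)/(d_1-1)$, where
\[\gamma=2\ln2\int_0^\infty\frac{\ee^\beta-1-\beta}{\beta^2(\ee^\beta+1)}\,d\beta=1.1154\ldots\]
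\end{theorem}
\proof
Fix $n$. The projection $\pi$ extends to the scheme defined by $I_{m,n}$, which has no embedded points. So the direct image of its structure sheaf is a vector bundle $\VV_m$ on $\PP^1$, with $\VV_0=0$. The monomials $x^\alpha$ with $\psi(\alpha,n)\leq m$ give a map $\bigoplus\OO(-|\alpha|)\to\VV_{m+1}$ which is generically an isomorphism. Hence $\deg\VV_{m+1}\geq-\sum_{\psi(\alpha,n)\leq m}|\alpha|$. Multiplying by $(1-z)z^m$ and summing,
\begin{equation}\label{castelnuovo}
-\sum_\alpha|\alpha|\,z^{\psi(\alpha,n)}\leq\sum_{m\geq0}z^m(\deg\VV_{m+1}-\deg\VV_m).
\end{equation}

Pass from $I_{m,n}$ to $I_{m+1,n}$ by raising the required order on $X_N,X_{N-1},\ldots,X_0$ in turn. The step on $X_i$ is trivial unless $a=m-ni\geq0$. In that case the corresponding quotient is a torsion-free sheaf on $X_i$. By (a), away from the other layers it coincides with
\[\mathcal N=\bigoplus_{|\alpha|=a}\OO_{X_i}\Big(-\sum_l\alpha_ld_l\Big).\]
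At $X_i\cap X_{i+1}$ it is $L_{a,a-n+1}$ instead of $L_{a,a}$. At $X_{i-1}\cap X_i$ it is $L'_{a+n,a}$ instead of $L'_{a,a}$. Also, $\deg\pi_*\OO_{X_i}=\chi(\OO_{X_i})-w_i\leq0$, because $X_i$ is reduced. By \eqref{twosides}, this step contributes to $\deg\VV_{m+1}-\deg\VV_m$ at most
\[-w_i\sum_{|\alpha|=a}\sum_l\alpha_ld_l+\sum_{l=1}^{n-1}\lambda_i(a,a-l)-\sum_{l=0}^{n-1}\lambda_{i-1}(a+l,a),\]
where $\lambda_{-1}=\lambda_N=0$. So the right-hand side of \eqref{castelnuovo} is at most
\[-F(\beta)\frac{z}{(1-z)^{c+1}}\sum_ld_l+\sum_{i=0}^{N-1}q^i\sum_{l=0}^{n-1}(z^l-z^n)\Gamma_i(l).\]
Multiply by $\eps^{c+1}/F(\beta)$ and let $n\to\infty$. By Lemma \ref{singular},
\[\sum_ld_l-\Theta\leq\big(1-(1+\beta)q\big)\sum_{i=0}^{N-1}p_i\min\{D_i,D'_i\}.\]

The form $\Delta$ has $rw_i$ zeros on the normalization of $X_i$, and $X_{i-1}\cap X_{i+1}=\emptyset$. So $D'_{i-1}+D_i\leq rw_i$, with $D'_{-1}=D_N=0$. Therefore
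\[(1+q)\sum_{i=0}^{N-1}p_i\min\{D_i,D'_i\}\leq\sum_{i=0}^{N-1}(p_iD_i+p_{i+1}D'_i)\leq r\sum_iw_ip_i=r.\]
Together with Lemma \ref{fiber}, this proves the first assertion. The bound on $N$ follows from Lemma \ref{herbst}.

To evaluate $\gamma$, let $\eta$ be Dirichlet's eta function and $\Gamma$ Euler's gamma function. If the integrand is multiplied by $\beta^x$, with $0<x<1$, the integral becomes $-2\Gamma(x-1)\eta(x-1)-\Gamma(x)\eta(x)$. As $x\to0$ this tends to
\[\tfrac12+2\eta'(-1)-\eta'(0)=0.80463\ldots,\]
since $\eta'(-1)=0.265214\ldots$ and $\eta'(0)=0.225791\ldots$
\endproof

\begin{corollary}
Let $I$ be a radical complete intersection over a perfect field, generated by $c$ forms of the same degree $d\geq2$. Then
\[\diam(I)\leq\gamma\log_2e(S/I)=\gamma\,c\log_2d.\]
If $d=2$ and $c\leq8$, then $I$ is Hirsch.
\end{corollary}
\begin{proof}
Here $r=c(d-1)$. For $c\leq8$ we have $\gamma c<c+1$.
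\end{proof}

The cube shows that $\gamma$ cannot be replaced by a number smaller than $1$. For the cube, the only step in the proof of Theorem \ref{general} which is not asymptotically an equality is Lemma \ref{orthant}. The proof of Theorem \ref{nodal} avoids this loss, but it needs the zeros of $\Delta$ to be simple. The following remains.

\begin{question}
Does every radical complete intersection satisfy $\diam(I)\leq\log_2e(S/I)$?
\end{question}

\end{document}
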